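\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\D}{\mathbf D}
\newcommand{\B}{\mathsf B}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Convergence of the self-dual abelian Higgs flow]{A short proof of convergence for the self-dual abelian Higgs gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

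\begin{document}

\begin{abstract}
Zhao proved that the self-dual abelian Higgs gradient flow on $\R^2$, started near the minimal energy of its topological class, converges exponentially in $H^1$ to a vortex. We give a short proof based on two inequalities at a fixed time: the $L^2$-norm $v$ of the gradient controls the excess energy, and it bounds the scalar field by $|\phi|\le 1+v$. The argument uses no parabolic smoothing, no continuity argument and no change of gauge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A=A_j\,dx^j$ be a real $1$-form and $\phi$ a complex function on $\R^2$. With $\D_j=\partial_j-iA_j$ and $F=\curl A=\partial_1A_2-\partial_2A_1$, the \emph{self-dual abelian Higgs energy} of the pair is
\[
\cE[A,\phi]:=\tfrac12\int_{\R^2}\Bigl(|\D\phi|^2+F^2+\tfrac14(1-|\phi|^2)^2\Bigr)\,dx .
\]
As in \cite{Zhao}, a \emph{finite-energy configuration} is a pair $(A,\phi)\in H^1_\loc$ with $\cE[A,\phi]<\infty$ and $A\in L^p$ for some $2<p<\infty$. Its \emph{topological degree}
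\[
\deg[A,\phi]:=\tfrac1{2\pi}\int_{\R^2}\curl\bigl(A+\Im(\overline\phi\,\D\phi)\bigr)\,dx
\]
is an integer \cite{CJ}, and $\cE\ge\pi|\deg|$ by Bogomol'nyi's identity \cite{Bog}. Finite-energy critical points are called \emph{vortices}, and $\cM^N$ denotes the set of those with degree $N$.

In temporal gauge, the gradient flow of $\cE$ is the system
\begin{equation}\label{AHG}\tag{AHG}
\begin{split}
\partial_t\phi&=\D^j\D_j\phi+\tfrac12(1-|\phi|^2)\phi,\\
\partial_tA_1&=\Im(\overline\phi\,\D_1\phi)-\partial_2F,\\
\partial_tA_2&=\Im(\overline\phi\,\D_2\phi)+\partial_1F.
\end{split}
\end{equation}
By a \emph{solution} with data $(A^\ini,\phi^\ini)$ we mean a family $(A,\phi)(t)$, $t\ge0$, of finite-energy configurations such that, for every $T<\infty$,
\begin{itemize}
\item the energy is bounded on $[0,T]$;
\item $(A,\phi)-(A^\ini,\phi^\ini)$ is a continuous curve in $L^2$, vanishing at $t=0$, with time derivative in $L^2([0,T]\times\R^2)$;
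\item \eqref{AHG} holds in distributions for almost every $t$.
\end{itemize}
The solution constructed in \cite[Appendix A]{Zhao} has these properties by its energy identity, and we assume nothing else about it. Our purpose is to give a short proof of the main theorem of \cite{Zhao}.

\begin{theorem}[Convergence to $\cM^N$]\label{thm:main}
For each $N\in\Z$ there are $\epsilon_*,\gamma,C>0$, depending only on $|N|$, with the following property. Let $(A^\ini,\phi^\ini)$ be a finite-energy configuration of degree $N$ with
\[
\epsilon:=\cE[A^\ini,\phi^\ini]-\pi|N|<\epsilon_*,
\]
and let $(A,\phi)$ solve \eqref{AHG} with these data. Then there is a unique $(A^\infty,\phi^\infty)\in\cM^N$ such that, for all $t\ge0$,
\begin{equation}\label{main1}
\|A(t)-A^\infty\|_{H^1}^2+\|\phi(t)-\phi^\infty\|_{L^2}^2\le Ce^{-\gamma t}\epsilon .
\end{equation}
If $A^\ini\in L^p$, where $2<p<\infty$, then also
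\begin{equation}\label{main2}
\|\nabla\phi(t)-\nabla\phi^\infty\|_{L^2}^2\le C_{|N|,p}\,e^{-\gamma t}\epsilon\cdot
\begin{cases}
\|A^\ini\|_{L^p}^2&\text{if }N\ne0,\\
1+\|A^\ini\|_{L^p}^2&\text{if }N=0.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Zhao} the bound \eqref{main2} is printed with the factor $\|A^\ini\|_{L^p}^2$ for every $N$, and the dependence of the constant on $p$ is not displayed. Both adjustments are necessary; counterexamples are given at the end of Section \ref{sec:factor}.
\end{remark}

\begin{remark}
The proof gives $\gamma=(3+4\pi|N|)^{-1}$. The threshold $\epsilon_*=\frac1{36}$ works in every degree for \eqref{main1}, and for \eqref{main2} with the factor $1+\|A^\ini\|_{L^p}^2$.
\end{remark}

Setting $t=0$ recovers the stability estimate of \cite{Zhao}.

\begin{corollary}[Stability]
For data as in Theorem \ref{thm:main}, the squared distance to $\cM^N$ is $O_N(\epsilon)$ in $H^1\times L^2$, and $O_{N,p}\bigl((1+\|A^\ini\|_{L^p}^2)\epsilon\bigr)$ in $H^1\times H^1$.
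\end{corollary}

\subsection{Previous results}

Demoulini--Stuart \cite{DS} proved convergence on $\R^2$ for a class of smooth localised data. Hassell \cite{Has}, for monopoles, and Demoulini \cite{Dem}, for vortices on closed surfaces, obtained convergence from the parabolic system satisfied by the Bogomol'nyi tension field. Halavati \cite{Hal} proved $L^2$-stability of $(\phi,F)$ by elliptic and variational methods.

Zhao \cite{Zhao} also derives the parabolic system, and obtains decay by a continuity argument. To turn this decay into convergence he proves covariant smoothing estimates of all orders. For \eqref{main2} he puts the limit in Coulomb gauge, and combines the Biot--Savart law with smoothing to bound $A$ in $L^2_tL^\infty_x$.

We keep several computations from \cite[Sections 4 and 6]{Zhao}, and prove them again below. These are the self-dual form of the flow, the coercivity of $-\Delta+|\phi|^2$, the evolution of $\dv A$, and the use of $\overline\partial$ to estimate $\nabla\phi$. There are three changes.
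\begin{enumerate}
\item The smoothing theory is replaced by the elliptic bound $|\phi|\le1+v$, where $v$ is the $L^2$-speed. The $H^1$-displacement is then controlled by the excess energy and by $\int(v+v^2)\,dt$, which is length plus dissipated energy.
\item The difference of two scalar fields is estimated covariantly, from the two endpoints alone. This removes the Coulomb gauge and all pointwise bounds on $A$.
\item Decay comes from a \L ojasiewicz inequality, obtained by expanding $v^2$. This is a fixed-time version of the energy estimates in \cite{Dem,Zhao}, and it needs no parabolic system. As in \cite{Dem}, monotonicity of the energy keeps the cubic term small.
\end{enumerate}

Deducing convergence from a \L ojasiewicz inequality is classical; see Simon \cite{Sim} and, for Ginzburg--Landau flows, Feireisl--Tak\'a\v c \cite{FT}. Related uses of a first-order structure appear in work of Topping \cite{Top1,Top2} on harmonic maps and of Waldron \cite{Wal} on Yang--Mills fields. Halavati \cite[Section 1.1]{Hal} mentions a sharp \L ojasiewicz inequality as a possible route to stability for vortices.

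\subsection{Outline of the article}

The symmetry $(A,\phi)\mapsto(-A,\overline\phi)$ reverses the degree, so we assume $N\ge0$. Sections \ref{sec:prelim}--\ref{sec:sd} collect standard identities. The two fixed-time inequalities are proved in Section \ref{sec:fixed}, and the theorem in Section \ref{sec:conv}. Appendix \ref{sec:wp} shows that the solution exists and is unique. It is not used in the proof of the theorem, and is included so that no result of \cite{Zhao} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and set $\|\cdot\|=\|\cdot\|_2$ and $\langle f,g\rangle=\Re\int f\overline g$. For a pair $X=(X_1,X_2)$ of functions or operators, $X_\pm:=X_1\pm iX_2$. Subscripts on $\lesssim$ indicate the dependence of the implicit constant.

\subsection{Covariant identities and inequalities}

Direct computation gives $[\D_1,\D_2]=-iF$ and
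\begin{equation}\label{alg}
\D_\mp\D_\pm=\D^j\D_j\pm F,\qquad
\partial_j(\overline uw)=\overline{\D_ju}\,w+\overline u\,\D_jw .
\end{equation}
The diamagnetic inequality $|\nabla|w||\le|\D w|$, together with the inequalities of Ladyzhenskaya, H\"older and Sobolev, gives
\begin{align}
\|w\|_4^2&\le\|w\|\,\|\D w\|,\label{lady}\\
\|fw\|&\lesssim_p\|f\|_p\bigl(\|w\|+\|\D w\|\bigr),\qquad 2<p<\infty.\label{mult}
\end{align}
These hold for every connection $A\in H^1_\loc$, in particular for $\D=\nabla$. If $\cE[A,\phi]\le E$, then $|\phi|\le1+|1-|\phi|^2|^{1/2}$ shows that
\begin{equation}\label{phimult}
\phi\in L^\infty+L^4,\qquad \|\phi w\|\lesssim_E\|w\|_{H^1}.
\end{equation}

\begin{lemma}[Weitzenb\"ock formula]\label{lem:W}
Let $A\in H^1_\loc$ with $F\in L^2$. If $w\in L^2$ and $\D_\pm w\in L^2$ for one choice of sign, then $w\in H^1_\loc$, $\D w\in L^2$, and
\[
\|\D w\|^2=\|\D_\pm w\|^2\pm\int F|w|^2,\qquad
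\|\D w\|\le\|\D_\pm w\|+\|F\|\,\|w\| .
\]
\end{lemma}

\begin{proof}
Suppose first that $w$ has compact support. As $A\in L^4_\loc$, we have $\partial_\pm w=\D_\pm w+iA_\pm w\in L^{4/3}$. Cauchy's formula and the Hardy--Littlewood--Sobolev inequality give $w\in L^4$. Hence $\partial_\pm w\in L^2$, and $w\in H^1$ by Plancherel. The identity holds for test functions by \eqref{alg}, and so for $w$ by density. The inequality follows because $|\int F|w|^2|\le\|F\|\|w\|\|\D w\|$ by \eqref{lady}.

In general, apply this to $\chi(x/R)w$ for a cut-off $\chi$, and let $R\to\infty$. The inequality gives $\D w\in L^2$, and then each term of the identity converges.
\end{proof}

\section{Topological degree}\label{sec:deg}

By \eqref{alg} and approximation in $H^1_\loc$, the integrand defining the degree is
\begin{equation}\label{vort}
\curl\bigl(A+\Im(\overline\phi\,\D\phi)\bigr)=(1-|\phi|^2)F+2\Im(\overline{\D_1\phi}\,\D_2\phi).
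\end{equation}
Fix finite-energy data of degree $N$, and give the affine space
\[
\cX:=(A^\ini,\phi^\ini)+H^1(\R^2)
\]
the $H^1$-metric.

\begin{lemma}[Constancy of the degree]\label{lem:deg}
The fields $\D\phi$, $F$ and $1-|\phi|^2$ define continuous maps $\cX\to L^2$. Every element of $\cX$ is a finite-energy configuration of degree $N$.
\end{lemma}

\begin{proof}
Adding $(a,u)$ to $(A,\phi)=(A^\ini,\phi^\ini)$ changes the three fields by
\[
\nabla u-iAu-ia\phi-iau,\qquad \curl a,\qquad -2\Re(\overline\phi u)-|u|^2 .
\]
These are continuous from $H^1$ to $L^2$ by \eqref{lady}--\eqref{phimult}. Since $H^1\subset L^p$, the space $\cX$ consists of finite-energy configurations, and the degree is continuous on it by \eqref{vort}. If $(a,u)$ has compact support, then \eqref{vort} changes by the curl of a compactly supported form, so the degree is unchanged. Such perturbations are dense.
\end{proof}

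\section{Self-dual structure}\label{sec:sd}

The \emph{Bogomol'nyi tension field} of a finite-energy configuration is
\[
\B:=(\psi,G),\qquad \psi:=\D_+\phi,\qquad G:=\tfrac12(1-|\phi|^2)-F .
\]
Expanding $|\psi|^2+G^2$ and adding \eqref{vort} gives Bogomol'nyi's identity
\begin{equation}\label{bog}
\cE[A,\phi]=\pi\deg[A,\phi]+\tfrac12\|\B\|^2 .
\end{equation}

For any finite-energy configuration, let $(\dot A,\dot\phi)$ denote the distributions on the right-hand side of \eqref{AHG}, and define the \emph{speed}
\[
v:=\bigl(\|\dot A\|^2+\|\dot\phi\|^2\bigr)^{1/2}\in[0,\infty].
\]
In terms of the tension field,
\begin{equation}\label{sd}
\dot\phi=\D_-\psi+\phi G,\qquad \dot A_+=-i\bigl(\partial_+G+\overline\phi\psi\bigr).
\end{equation}
The first formula follows from \eqref{alg}. For the second, put $J=\Im(\overline\phi\,\D\phi)$ and note that $\dot A_+=J_++i\partial_+F$ and $\overline\phi\psi=\frac12\partial_+|\phi|^2+iJ_+$. Equivalently,
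\begin{equation}\label{adj}
(\dot A,\dot\phi)=-L^*\B,\qquad
L(a,u):=\bigl(\D_+u-ia_+\phi,\ -\Re(\overline\phi u)-\curl a\bigr),
\end{equation}
where $L$ is the linearisation of $\B$ at $(A,\phi)$ and $L^*$ is its formal adjoint.

\section{Fixed-time estimates}\label{sec:fixed}

In this section $(A,\phi)$ is a finite-energy configuration with $v<\infty$.

\begin{lemma}[$L^\infty$-bound for $\phi$]\label{lem:sup}
We have $\dv\dot A=\Im(\overline\phi\dot\phi)$ and $\|\phi\|_\infty\le1+v$.
\end{lemma}

\begin{proof}
Put $h=|\phi|^2-1\in L^2$. Since $\D^j\D_j\phi=\dot\phi+\frac12h\phi\in L^2_\loc$ and $A,\phi\in H^1_\loc$, the product rule gives, in distributions,
\[
\partial^j(\overline\phi\,\D_j\phi)=|\D\phi|^2+\overline\phi\dot\phi+\tfrac12(h+h^2).
\]
The imaginary part is the first claim. The real part is
\[
(1-\Delta)h=-2\Re(\overline\phi\dot\phi)-2|\D\phi|^2-h^2 .
\]
The kernel $K$ of $(1-\Delta)^{-1}$ is positive and lies in $L^q$ for $1\le q<\infty$, and $\|K\|=(4\pi)^{-1/2}$ by Plancherel. Therefore
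\[
h\le 2K*|\phi\dot\phi| .
\]
The right-hand side is bounded, because $\phi\dot\phi\in L^2+L^{4/3}$ by \eqref{phimult}. So $M=\|\phi\|_\infty$ is finite, and the same inequality gives $M^2-1\le2\|K\|Mv\le Mv$. Hence $M\le1+v$.
\end{proof}

\begin{proposition}[\L ojasiewicz inequality]\label{prop:loj}
We have $\D\psi,\nabla G\in L^2$ and
\begin{equation}\label{coer}
v^2\ge\tfrac12\|\D\psi\|^2+\tfrac12\bigl(1-9\|G\|^2\bigr)\|\psi\|^2+\|\nabla G\|^2+\|\phi G\|^2 .
\end{equation}
If $\|G\|^2\le\frac1{18}$, then
\begin{equation}\label{loj}
\tfrac12\|\B\|^2\le\bigl(2+4\cE[A,\phi]\bigr)\,v^2 .
\end{equation}
\end{proposition}

\begin{proof}
As $\phi$ is bounded, \eqref{sd} shows that $\nabla G$ and $\D_-\psi$ lie in $L^2$. Lemma \ref{lem:W} gives $\D\psi\in L^2$ and
\[
\|\D_-\psi\|^2=\|\D\psi\|^2+\int\bigl(\tfrac12(1-|\phi|^2)-G\bigr)|\psi|^2 .
\]
By the product rule, $\partial_-(\overline\phi\psi)=|\psi|^2+\overline\phi\,\D_-\psi\in L^2$. Testing this against $G\in H^1$ gives
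\[
\langle\D_-\psi,\phi G\rangle+\langle\partial_+G,\overline\phi\psi\rangle=-\int G|\psi|^2 .
\]
Squaring the two formulas in \eqref{sd} and adding, we obtain
\[
v^2=\|\D\psi\|^2+\tfrac12\|\psi\|^2+\tfrac12\|\phi\psi\|^2+\|\nabla G\|^2+\|\phi G\|^2-3\int G|\psi|^2 .
\]
This implies \eqref{coer}, since by \eqref{lady}
\[
3\int G|\psi|^2\le3\|G\|\|\psi\|\|\D\psi\|\le\tfrac12\|\D\psi\|^2+\tfrac92\|G\|^2\|\psi\|^2 .
\]
In the same way, using $\|1-|\phi|^2\|^2\le8\cE$,
\[
\|G\|^2=\|\phi G\|^2+\int(1-|\phi|^2)G^2\le\|\phi G\|^2+\tfrac12\|G\|^2+4\cE\|\nabla G\|^2 .
\]
Thus $\|\B\|^2\le\|\psi\|^2+2\|\phi G\|^2+8\cE\|\nabla G\|^2$. When $\|G\|^2\le\frac1{18}$, this is at most $(4+8\cE)v^2$ by \eqref{coer}.
\end{proof}

\section{Convergence of the flow}\label{sec:conv}

Let $(A,\phi)$ be a solution whose data have degree $N$, and fix any $2<p<\infty$ with $A^\ini\in L^p$. The speed $v(t)$ is locally square integrable, so Section \ref{sec:fixed} applies at almost every time.

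\subsection{Difference bounds and the energy identity}

For two configurations with difference $(a,u)=(A-A',\phi-\phi')$, we have
\begin{equation}\label{diff}
\D u=\D\phi-\D'\phi'+ia\phi',\qquad\text{hence}\qquad \D_+u=\psi-\psi'+ia_+\phi' .
\end{equation}

\begin{lemma}[Difference bounds]\label{lem:diff}
Suppose the energy is at most $E$ at two times $t\le s$, and put
\[
(a,u):=(A,\phi)(t)-(A,\phi)(s),\qquad
\rho:=\|\B(t)\|+\|\B(s)\|+\int_t^s(v+v^2)\,dt' .
\]
Then
\[
\|a\|_{H^1}+\|u\|\lesssim\rho,\qquad
\|\nabla u\|\lesssim_{E,p}\bigl(1+\|A(t)\|_p\bigr)\rho .
\]
\end{lemma}

\begin{proof}
Clearly $\|(a,u)\|\le\int_t^sv\le\rho$. Since $\partial_-A_+=\dv A+iF$, Lemma \ref{lem:sup} gives
\[
\partial_t(\partial_-A_++iG)=\partial_t\bigl(\dv A+\tfrac i2(1-|\phi|^2)\bigr)=-i\overline\phi\dot\phi,
\qquad \|\overline\phi\dot\phi\|\le v+v^2 .
\]
Integrating in time and using Plancherel, we get $\|\nabla a\|=\|\partial_-a_+\|\le\rho$.

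Now let $\D=\nabla-iA(t)$. By \eqref{diff} and \eqref{phimult} we have $\|\D_+u\|\lesssim_E\rho$, so $\|\D u\|\lesssim_E\rho$ by Lemma \ref{lem:W}. Finally, write $\nabla u=\D u+iA(t)u$ and apply \eqref{mult}.
\end{proof}

Taking $t=0$ shows that the flow stays in $\cX$, and is bounded there on bounded time intervals. In particular $\|A(t)\|_p$ is locally bounded. By Lemma \ref{lem:deg} and \eqref{bog},
\[
\delta(t):=\cE[A(t),\phi(t)]-\pi N=\tfrac12\|\B(t)\|^2 .
\]
We did not assume the energy identity, so we verify it.

\begin{lemma}[Energy identity]\label{lem:energy}
The function $\delta$ is absolutely continuous on each $[0,T]$, and $\delta'=-v^2$.
\end{lemma}

\begin{proof}
We use the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Tem}: if $f\in L^2_tH^1_x$ and $\partial_tf\in L^2_tH^{-1}_x$ on $[0,T]$, then $f$ has a representative in $C_tL^2_x$, and $\frac d{dt}\|f\|^2=2\langle\partial_tf,f\rangle$.

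By \eqref{coer} and \eqref{mult}, $\B\in L^2_tH^1_x$. By \eqref{mult} and \eqref{phimult}, the operators $L^*\colon H^1\to L^2$, and hence $L\colon L^2\to H^{-1}$, are uniformly bounded on $[0,T]$. So $\partial_t\B=L(\dot A,\dot\phi)\in L^2_tH^{-1}_x$. Moreover $\B$ is continuous in $t$ as a distribution, so it equals its continuous representative. Thus $\delta'=\langle(\dot A,\dot\phi),L^*\B\rangle=-v^2$ by \eqref{adj}.
\end{proof}

\subsection{Decay and $H^1$-convergence}

Assume $\epsilon<\frac1{36}$, and set $\gamma=(3+4\pi N)^{-1}$. As $\delta$ is non-increasing, $\|G\|^2\le2\epsilon\le\frac1{18}$ and $2+4\cE\le\gamma^{-1}$ at all times. Then \eqref{loj} gives $\delta'=-v^2\le-\gamma\delta$, so
\[
\delta(t)\le e^{-\gamma t}\epsilon .
\]
Furthermore $\int_t^\infty v^2\le\delta(t)$, and Cauchy--Schwarz on unit intervals gives
\[
\int_t^\infty v\,dt'\le\sum_{n\ge0}\delta(t+n)^{1/2}\lesssim_Ne^{-\gamma t/2}\epsilon^{1/2}.
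\]
Therefore, in Lemma \ref{lem:diff},
\[
\rho\lesssim_Ne^{-\gamma t/2}\epsilon^{1/2}\qquad\text{for all }s\ge t\ge0 .
\]

The first bound of that lemma and the embedding $H^1\subset L^p$ give $\sup_t\|A(t)\|_p\lesssim_{N,p}1+\|A^\ini\|_p$. The two bounds together then show that the flow is Cauchy in $\cX$ as $t\to\infty$. By Lemma \ref{lem:deg}, its limit $(A^\infty,\phi^\infty)$ has degree $N$ and satisfies $\B=0$. By \eqref{sd} it is a critical point, so it lies in $\cM^N$. Letting $s\to\infty$ in Lemma \ref{lem:diff} yields \eqref{main1}, which determines the limit uniquely, and
\begin{equation}\label{main3}
\|\nabla\phi(t)-\nabla\phi^\infty\|^2\lesssim_{N,p}\bigl(1+\|A^\ini\|_p^2\bigr)e^{-\gamma t}\epsilon .
\end{equation}

\subsection{The factor $\|A^\ini\|_{L^p}$}\label{sec:factor}

It remains to remove the $1$ from \eqref{main3} when $N\ge1$. It suffices to show that $\|A^\ini\|_p\gtrsim1$.

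Only here do we use Taubes' description of vortices \cite{Tau}, \cite[Chapter III]{JT}: a finite-energy solution of $\B=0$ with degree $N$ is gauge equivalent to a smooth one, its scalar field has $N$ zeros $z_k$ counted with multiplicity, and
\[
\Delta\log|\phi|^2=|\phi|^2-1+4\pi\sum_k\delta_{z_k}.
\]

Translate so that $\phi^\infty$ vanishes at the origin. Then
\[
\log\bigl(|\phi^\infty|^2/|x|^2\bigr)+\tfrac14(|x|^2-1)
\]
is subharmonic. It is non-positive on the unit circle, because $|\phi^\infty|\le1$ by Lemma \ref{lem:sup}. On $\Omega=\{|x|<\frac12\}$ we therefore have $|\phi^\infty|^2\le e^{1/4}|x|^2\le\frac12$, and so $\curl A^\infty\ge\frac14$. Testing against a fixed bump function in $\Omega$ gives an absolute constant $c>0$ with
\[
c\le\|A^\infty\|_{L^2(\Omega)}\le\|A^\ini\|_p+(C\epsilon)^{1/2}.
\]
The last step uses $|\Omega|<1$ and \eqref{main1} at $t=0$. Choosing $\epsilon_*=\min\{\frac1{36},\frac{c^2}{4C}\}$ gives $\|A^\ini\|_p\ge c/2$. This completes the proof of Theorem \ref{thm:main}. \qed

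\begin{remark}
For $N=0$ the $1$ cannot be removed. Take $A^\ini=0$ and $\phi^\ini=1+b$, where $0\le b\in C_c^\infty$ is small and non-zero. Without the $1$, the theorem at $t=0$ would force $\phi^\ini=\phi^\infty$, which contradicts $|\phi^\infty|\le1$.
\end{remark}

\begin{remark}
The constant in \eqref{main2} must depend on $p$. Take the equivariant vortex of degree $N$, whose potential lies in every $L^p$ with $p>2$, and add a small unbounded $H^1$ function to its scalar field. Then $u=\phi^\ini-\phi^\infty$ is unbounded. Apply \eqref{main2} at $t=0$ to the solution $(A+k\,d\chi,e^{ik\chi}\phi)$, with $\chi\in C_c^\infty(\R^2)$ real, and let $k\to\infty$. This gives $\|u\nabla\chi\|^2\le C_{N,p}\,\epsilon\|\nabla\chi\|_p^2$. If the constant were independent of $p$, we could let $p\to2$ and concentrate $\chi$ at Lebesgue points of $|u|^2$ to conclude that $u\in L^\infty$.
\end{remark}

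\appendix
\section{Well-posedness theory}\label{sec:wp}

The same estimates show that the solution exists and is unique. We construct it by De Giorgi's minimising movements \cite{AGS}; the penalised functional below also appears in \cite{Hal}. Write $U=(A,\phi)$.

\begin{theorem}[Global existence and uniqueness]
For all finite-energy data $U_0$, the system \eqref{AHG} has exactly one solution.
\end{theorem}

\begin{proof}[Proof of existence]
Fix $0<\tau<1$. Given $U_{n-1}\in\cX$, minimise
\[
\cE[U]+\tfrac1{2\tau}\|U-U_{n-1}\|^2\qquad\text{over }U\in U_{n-1}+L^2,
\]
with derivatives taken in distributions. Along a minimising sequence, $A$ is bounded in $L^2_\loc$, $\phi$ in $L^4_\loc$, and $\nabla\phi=\D\phi+iA\phi$ in $L^{4/3}_\loc$. On a subsequence, $A$ converges weakly and $\phi$ strongly in $L^2_\loc$. Then $\D\phi$, $F$ and $1-|\phi|^2$ converge weakly in $L^2$ to the corresponding fields of the limit $U_n$, which is therefore a minimiser.

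Let $(a,u)=U_n-U_{n-1}$. Comparing $U_n$ with its compactly supported gauge transforms gives $\dv a=\Im(\overline{\phi_n}u)$. This lies in $L^2$, because $\phi_n\in L^\infty+L^4$ and $u\in L^2\cap(L^\infty+L^4)\subset L^2\cap L^4$. As $\curl a\in L^2$, we get $a\in H^1$. Then $u\in H^1$ by \eqref{diff}, \eqref{phimult} and \eqref{mult}, so $U_n\in\cX$. The Euler--Lagrange equation and minimality give
\[
U_n-U_{n-1}=\tau(\dot A_n,\dot\phi_n),\qquad
\cE[U_n]+\tfrac\tau2\sum_{k=1}^nv_k^2\le\cE[U_0].
\]
By Lemma \ref{lem:sup}, $\|\dv(A_n-A_0)\|\le\tau\sum_{k=1}^n(v_k+v_k^2)$. Together with the energy bound and \eqref{diff}, this bounds $U_n-U_0$ in $H^1$ for $n\tau\le T$, uniformly in $\tau$.

The piecewise linear interpolants of $U_n-U_0$ are thus bounded in $L^\infty_tH^1_x\cap H^1_tL^2_x$ on bounded intervals. By Arzel\`a--Ascoli, along a sequence $\tau\to0$ they converge weakly in $H^1$ at every time. The piecewise constant interpolants differ from them by $O(\tau^{1/2})$ in $L^2$, so they have the same limit. By Rellich's theorem the convergence is strong in $L^q_\loc$ for all $q<\infty$. Hence the right-hand side of \eqref{AHG} converges in distributions, boundedly in $t$, and the energy bound persists. The limit is a solution.
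\end{proof}

\begin{proof}[Proof of uniqueness]
Let $U,U'$ be two solutions with the same data, and put $w=(a,u)=U-U'$. By Lemma \ref{lem:diff}, $w(t)\in H^1$. Since $\B$ is quadratic in $U$,
\[
Lw=\B-\B'+Q,\qquad L'w=\B-\B'-Q,\qquad Q:=\bigl(-ia_+u,-\tfrac12|u|^2\bigr).
\]
So \eqref{adj} gives
\[
\tfrac12\tfrac d{dt}\|w\|^2+\|\B-\B'\|^2=-\langle\B+\B',Q\rangle\le\|\B+\B'\|_4\,\|w\|\,\|u\|_4 .
\]
Work on a bounded time interval, and let $m=1+v+v'\in L^2_t$, where $v'$ is the speed of $U'$. By \eqref{coer} and \eqref{lady}, $\|\B+\B'\|_4\lesssim m$. By \eqref{lady}, \eqref{diff} and Lemmas \ref{lem:W} and \ref{lem:sup}, $\|u\|_4\lesssim\|\B-\B'\|+m\|w\|$. Thus $\frac d{dt}\|w\|^2\lesssim m^2\|w\|^2$, and $w=0$ by Gr\"onwall's inequality.
\end{proof}

\end{document}
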